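\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bfy}{\mathbf{y}}\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfA}{\mathbf{A}}\newcommand{\bfd}{\mathbf{d}}\newcommand{\bfD}{\mathbf{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\bbH}{\mathbb{H}}
\newcommand{\sfi}{\mathsf{i}}\newcommand{\sfq}{\mathsf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\BBar}{Bar}
\DeclareMathOperator{\Cobar}{Cobar}

\title{The $A_\infty$ extension algebra of the simple modules for $GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miemietz and Turner determined the Yoneda product on extensions between simple rational $GL_2$-modules in characteristic $p$, and asked about the higher products. We give all of these, for every $p$, as signed counts of coloured trees. The same formula yields the $A_\infty$ extension algebras of all Frobenius kernels of $SL_2$ and of the finite groups $SL_2(p^r)$. For a block of $GL_2$ we prove that $m_2$ and $m_3$ determine the graded $A_\infty$-structure, although no operation $m_n$ with $n\ge 2$ vanishes in any minimal model.
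\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction.}\label{intro}

Fix an algebraically closed field $F$ of characteristic $p>0$. Given an affine group scheme $\Gamma$ over $F$, choose an injective resolution $Q_L$ of each simple module $L$, and put
$$\cE(\Gamma)=\bigoplus_{L,L'}\Hom^\bullet_\Gamma(Q_L,Q_{L'}),\qquad
\bfY(\Gamma)=\bigoplus_{L,L'}\Ext^\bullet_\Gamma(L,L').$$
The Yoneda algebra $\bfY(\Gamma)$ is the homology of the dg algebra $\cE(\Gamma)$. It therefore carries operations $m_2,m_3,\dots$ which make it an $A_\infty$-algebra quasi-isomorphic to $\cE(\Gamma)$ \cite{Ka}. Such a structure is called a minimal model. Unlike the product alone, it determines the category of finite dimensional modules \cite{Ke}. Our purpose is to write down a minimal model for $GL_2$.

Parker gave recursions for the dimensions of the extension groups \cite{Pa}. Miemietz and Turner then found a monomial basis of $\bfY(GL_2)$ and computed the Yoneda product in it \cite[Theorems 1 and 2]{MT}; they treated Weyl modules in \cite{MTW}. The $A_\infty$-structure is posed as a problem in the introduction of \cite{MT}. We solve it by a different method, which replaces their $2$-functors by restriction to a Borel subgroup and does not use their theorem. The method also applies to Frobenius kernels, whose cohomology with trivial and induced coefficients was described by Ngo \cite{Ngo}, following Andersen and Jantzen \cite{AJ}, and to the groups $SL_2(p^r)$, for which the extension groups between simple modules were computed by Carlson \cite{Ca}.

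The rest of this section sets up the combinatorics and states the results, and Section \ref{example} illustrates them. Sections \ref{transfer} and \ref{recollections} collect the standard facts we need. Section \ref{reduction} reduces the problem to a dg algebra attached to $F[u]/(u^p)$, whose homology is found in Section \ref{homology}. The two theorems are proved in Sections \ref{computing} and \ref{structure}.

Restriction identifies the rational $GL_2$-modules of degree $d$ with the rational $SL_2$-modules whose weights have the parity of $d$. So the two groups have the same blocks, and we work with $G=SL_2$. We write $G_r$ for its $r$th Frobenius kernel and $G(p^r)$ for $SL_2(\mathbb F_{p^r})$, where $r\geq1$. All blocks of $G$ are equivalent, and $\bfy$ denotes the Yoneda algebra of any one of them.

{\bf Symbols and monomials.} For $1\le b\le p$ and $m\ge0$, let $b^{(m)}$ be $b$ if $m$ is even and $p-b$ if $m$ is odd. Put $t_m(b)=mp+1-b^{(m)}$. This is the weakly increasing sequence
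$$1-b,\quad 1+b,\quad 2p+1-b,\quad 2p+1+b,\quad\dots$$
A \emph{symbol} is a triple of integers $\beta=(a,b,w)$ with $1\le a,b\le p$ and $w\equiv a+b \pmod 2$. We think of it as an arrow from $a$ to $b$ of weight $w$, and compose by the rule $(b,c,w')\circ(a,b,w)=(a,c,w+w')$. Define
$$N_0(\beta)=\#\{m\ge 0\mid t_m(b)<w-a\},\qquad N_1(\beta)=\#\{m\ge0\mid t_m(b)<w+a\}-1.$$
These numbers differ by at most one, because $t_{m+2}(b)=t_m(b)+2p$. Let $N(\beta)$ be their minimum. Put $\rho(\beta)=0$ if $N_0(\beta)<N_1(\beta)$, and $\rho(\beta)=1$ otherwise. We call $\beta$ \emph{balanced} if $N_0(\beta)=N_1(\beta)$.

A \emph{word} is a sequence $\gamma=(\gamma_i)_{i\ge0}$ of symbols $\gamma_i=(a_i,b_i,w_i)$, almost all equal to $(1,1,0)$. Its source, target and weight are
$$\sum_i(a_i-1)p^i,\qquad \sum_i(b_i-1)p^i,\qquad \sum_i w_ip^i .$$
Words are composed position by position. A \emph{monomial} is a word all of whose symbols are balanced, and its degree is $|\gamma|=\sum_iN(\gamma_i)$. Let $\bfA$ be the vector space with the monomials as basis, and let $\bfA_r$ be the span of those with $\gamma_i=(1,1,0)$ for $i\ge r$. The part of weight $w$ of a space $V$ is written $V\wt{w}$.

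{\bf Trees.} Let $n\ge2$, and let $\gamma^1,\dots,\gamma^n$ be monomials for which $\gamma^1\circ\dots\circ\gamma^n$ is defined. Place them from left to right on the leaves of a planar rooted binary tree, drawn with its root at the bottom. The tree has $n$ leaf edges, $n-2$ inner edges and one root edge. A \emph{colouring} gives each inner edge $e$ an integer $c(e)\ge0$; the root edge has colour $\infty$. For any edge $e$, let $\gamma^e$ be the composite of the monomials above $e$, and put
$$n_i(e)=\sum_{\gamma^k\text{ above }e}N(\gamma^k_i)\;-\;\#\{\text{inner edges of colour $i$ equal to or above $e$}\}.$$
The coloured tree is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] If $e$ is an inner edge or the root edge and $i<c(e)$, then $\gamma^e_i$ is balanced and $n_i(e)=N(\gamma_i^e)$.
\item[(A2)] If $e$ is an inner edge of colour $i$, then $n_i(e)\ge N(\gamma^e_i)$.
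\item[(A3)] If $e$ is an inner edge of colour $i$, and $\hat e$ is the first edge below $e$ of colour at least $i$, then
$$\rho(\gamma_i^e)+\rho(\gamma_i^{\hat e})+\sum_{e'}n_i(e')$$
is odd. Here $e'$ runs over the edges which join the path from $e$ to $\hat e$ from the right.
\end{enumerate}
Write $v'$ and $v''$ for the left and right edges directly above a vertex $v$. For a coloured tree $\tau$ put
$$s(\tau)=\sum_{v}\Big(\sum_i n_i(v')+\sum_{i>k}n_i(v')n_k(v'')\Big)+\sum_{e\text{ inner}}\Big(1+\rho(\gamma^e_{c(e)})+\sum_{i\le c(e)}n_i(e)\Big).$$
Condition (A1) at the root fixes the number of edges of each colour, so there are finitely many admissible trees. There are none unless the composite of all $n$ words is a monomial. We may therefore define an operation of degree $2-n$ on $\bfA$ by
\begin{equation}\label{formula}
m_n(\gamma^1,\dots,\gamma^n)=\Big(\sum_{\tau\text{ admissible}}(-1)^{s(\tau)}\Big)\;\gamma^1\circ\dots\circ\gamma^n .
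\end{equation}
Our main result is the following; the sign conventions are those of Section \ref{transfer}.

\begin{thm}\label{main}
The operations \eqref{formula}, with $m_1=0$, make $\bfA$ a strictly unital $A_\infty$-algebra.
\begin{enumerate}[(i)]
\item The subalgebra $\bfA\wt{0}$ is a minimal model of $\cE(G)$.
\item Let $F[X,Y]_j$ denote the forms of degree $j$ in two variables, placed in homological degree zero. Then
$$\bigoplus_{j\ge0}F[X,Y]_j\otimes\bfA_r\wt{jp^r},$$
with the operations extended multilinearly over $F[X,Y]$, is a minimal model of $\cE(G_r)$.
\item The identity words in $\bfA_r$, together with the monomials in $\bfA_r$ of positive degree and of weight divisible by $p^r-1$, span a minimal model of $\cE(G(p^r))$.
\end{enumerate}
In each case a monomial with source $\lambda$ and target $\mu$ contributes to $\Ext^\bullet(L(\lambda),L(\mu))$.
\end{thm}

For a word $\gamma$ of weight zero, define integers
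\begin{equation}\label{carries}
j_i=p^{-i}\sum_{k<i}w_kp^k=-\sum_{k\ge i}w_kp^{k-i},\qquad |\gamma|_j=\sum_i j_i .
\end{equation}
The resulting \emph{$j$-grading} on $\bfy$ is preserved by every $m_n$. The second theorem says how much of the structure \eqref{formula} is needed.

\begin{thm}\label{second}
Give $\bfy$ the operations \eqref{formula}.
\begin{enumerate}[(i)]
\item The elements of degrees $0$ and $1$ generate $\bfy$ under $m_2$ and $m_3$.
\item Every strictly unital minimal $A_\infty$-structure on $\bfy$ which preserves the $j$-grading and has the same $m_2$ and $m_3$ is isomorphic to this one.
\item In every minimal model of a block of $G$, whether or not it preserves the $j$-grading, $m_n\ne0$ for all $n\ge2$.
\item The $A_\infty$ Yoneda algebra of a block of a Schur algebra $S(2,d)$ is formal if and only if the block has at most $p$ simple modules. The dg algebra $\cE(G_r)$ is formal if and only if $r=1$.
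\end{enumerate}
\end{thm}

We add three remarks.

{\bf The Yoneda product.} For $n=2$ there is nothing to colour, and Theorem \ref{main}(i) reduces to the description of $\bfy$ in \cite{MT}. The dictionary follows Lemma \ref{positive}.

{\bf Structure constants.} Each higher product of monomials is an integer multiple of a single monomial. We do not claim that the sum in \eqref{formula} is free of cancellation, or that it always lies in $\{0,\pm1\}$. We also leave open whether the grading hypothesis in Theorem \ref{second}(ii) can be dropped.

{\bf Origins of the method.} That restriction to a Borel subgroup preserves rational extension groups is due to Cline, Parshall, Scott and van der Kallen \cite{CPSK}; see \cite{LNZ} for a use of Borel cohomology in computing with Weyl modules for $SL_2$. The idea of factorising the restriction of a simple module according to $p$-adic digits goes back to Carlson \cite{Ca}. Our basic dg algebra is built from Eisenbud's matrix factorisations \cite{Ei}, to which homotopy transfer has been applied by Dyckerhoff \cite{Dy} and Murfet \cite{Mu}. The corner of $\bfA_r$ at the trivial module is a minimal model for the cohomology of an elementary abelian group of order $p^r$. For $r=1$ this was found by Madsen \cite{Ma}, and for $r=2$ Vejdemo-Johansson obtained a partial description from the Saneblidze--Umble diagonal \cite{VJ}. Generation of a Yoneda algebra by $\Ext^1$ under \emph{all} the $m_n$ is a general theorem of Keller \cite{Ke2}. Theorem \ref{second}(ii) is in the spirit of Muro's uniqueness results \cite{Muro}, though it is proved differently.

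\section{Example.}\label{example}

Let $p=3$, and record only positions $0,1,2$ of a word. The following are monomials of weight zero:
$$\begin{array}{lll}
\gamma^1=[(2,2,0),\,(2,1,3),\,(1,2,-1)]&\in&\Ext^1_G(L(4),L(10)),\\
\gamma^2=[(1,2,3),\,(3,2,-1),\,(1,1,0)]&\in&\Ext^1_G(L(6),L(4)),\\
\gamma^3=[(1,1,6),\,(1,3,-2),\,(1,1,0)]&\in&\Ext^2_G(L(0),L(6)).
\end{array}$$
Their composite is the monomial $\alpha=[(1,2,9),(1,1,0),(1,2,-1)]$ of degree $3$. The degree is lost in position $1$, so the single inner edge $e$ must have colour $1$. For the tree $(\gamma^1\gamma^2)\gamma^3$ we have $\gamma_1^e=(3,1,2)$, with $(N_0,N_1)=(0,1)$. This tree is admissible, and $s(\tau)=5$. For the tree $\gamma^1(\gamma^2\gamma^3)$ we have $\gamma_1^e=(1,2,-3)$, with $(N_0,N_1)=(0,-1)$, and (A3) fails. Hence
$$m_3(\gamma^1,\gamma^2,\gamma^3)=-\alpha .$$
In the quiver of \cite[Section 2]{MT}, this expresses the arrow $\alpha$ of Yoneda degree $3$ as a triple product of $f$, $y$ and $x^2$, up to sign.

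For a longer product, let $p$ be any odd prime and take $\xi=(1,1,2)\in\bfA_1$. The symbol $(1,1,2k)$ has $(N_0,N_1)=(2,1)$ for $1<k<p$, and is balanced of degree $2$ for $k=p$. When $p$ copies of $\xi$ are put on a tree, all inner edges must have colour $0$, and (A3) says that each is a left edge. Exactly one tree survives. We obtain $m_p(\xi,\dots,\xi)=\pm(1,1,2p)$, in agreement with \cite{Ma}.

\section{Minimal models.}\label{transfer}

\subsection{Conventions.} Each algebra we consider comes with a family of orthogonal idempotents, and is regarded as a category with one object for each of them. Operations and morphisms are defined on composable tuples and preserve sources and targets. Composition is from right to left, and tensor products of dg algebras obey the Koszul sign rule. We write $\bbH$ for homology.

The operations $m_n$ of an $A_\infty$-algebra have degree $2-n$ and satisfy
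$$\sum_{i,k}(-1)^{|x_1|+\dots+|x_i|-i}\,m_{n-k+1}(x_1,\dots,x_i,m_k(x_{i+1},\dots,x_{i+k}),\dots,x_n)=0 .$$
A morphism has components $f_n$ of degree $1-n$ satisfying, with the same signs on the left,
\begin{equation}\label{morphism}
\sum\pm f_{n-k+1}(\dots,m_k(\dots),\dots)=\sum m_l\big(f_{n_1}(\dots),\dots,f_{n_l}(\dots)\big).
\end{equation}
A dg algebra is an $A_\infty$-algebra with $m_1=d$ and $m_2(x,y)=(-1)^{|x|}xy$. An $A_\infty$-algebra is \emph{minimal} if $m_1=0$. It is \emph{strictly unital} if the given idempotents are units for the product, and $m_n$ vanishes for $n\ge3$ whenever one of them is an argument. It is \emph{formal} if it has a minimal model with $m_n=0$ for $n\geq3$. Quasi-isomorphisms have homotopy inverses, and a morphism of minimal algebras with $f_1$ bijective is an isomorphism \cite{Ke}.

\subsection{Homotopy transfer.} We use the following form of Kadeishvili's theorem; see \cite{Me} and \cite[Section 9.4]{LV}.

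\begin{lem}\label{htt}
Let $D$ be a dg algebra. Suppose given chain maps $\iota:\bbH D\to D$ and $\pi:D\to\bbH D$, and a map $H:D\to D$ of degree $-1$, such that
\begin{equation}\label{contraction}
\pi\iota=1,\qquad dH+Hd=1-\iota\pi,\qquad H\iota=0,\quad\pi H=0,\quad H^2=0 .
\end{equation}
Put $f_1=\iota$, and for $n\ge2$ put $f_n=-Hg_n$ and $m_n=\pi g_n$, where
$$g_n(x_1,\dots,x_n)=\sum_{k=1}^{n-1}m_2^D\big(f_k(x_1,\dots,x_k),f_{n-k}(x_{k+1},\dots,x_n)\big).$$
Then the $m_n$ make $\bbH D$ a minimal $A_\infty$-algebra, and $f$ is a quasi-isomorphism to $D$.
\end{lem}

If the idempotents of $D$ lie in the image of $\iota$, this model is strictly unital. Indeed, suppose one argument is an idempotent. Then $f_2$ vanishes since $H\iota=0$. For $n\geq3$ it follows inductively that $g_n$ lies in the image of $H$, and so is killed by $H$ and $\pi$.

\section{Recollections on $SL_2$.}\label{recollections}

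Our reference for this section is \cite{Ja}. Let $B=TU$ be the lower triangular Borel subgroup of $G$. Weights are identified with integers, and $F_\nu$ is the one dimensional $B$-module of weight $\nu$. The algebra $\Dist(U)$ has a basis of divided powers $\omega_n$ of weight $-2n$, and $t\in U$ acts on a module as $\sum t^n\omega_n$. With $u_i=\omega_{p^i}$ we have
$$\Dist(U)=F[u_0,u_1,\dots]/(u_0^p,u_1^p,\dots).$$
A rational $B$-module is the same thing as a weight graded $\Dist(U)$-module in which each vector is killed by almost all $\omega_n$.

Let $R=F[u]/(u^p)$, with $u$ of weight $-2$. For $1\le a\le p$ let $M_a=R/(u^a)$, with its generator in weight $a-1$. If $\lambda=\sum(a_i-1)p^i$ with $1\le a_i\le p$, then
\begin{equation}\label{external}
L(\lambda)|_B\cong M_{a_0}\otimes M_{a_1}\otimes\cdots,
\end{equation}
where $u_i$ acts as $u$ on the $i$th factor alone, and weights in that factor are multiplied by $p^i$. To see this, use Steinberg's theorem to write $L(\lambda)$ as the tensor product of the $i$th Frobenius twists of the $L(a_i-1)$. On the $i$th factor, $\omega_n$ is zero unless $n=cp^i$ with $0\le c<p$. Since the coproduct of $\omega_n$ is $\sum\omega_k\otimes\omega_{n-k}$, the uniqueness of expansions in base $p$ gives \eqref{external}.

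For $\lambda<p^r$ the modules $L(\lambda)$ restrict to a complete set of simple modules for $G_r$, and also for $G(p^r)$ \cite{St}. The Steinberg module $L(p^r-1)$ is injective over $G_r$.

Write $\ind M$ for the module of regular functions $\psi:G\to M$ with $\psi(gb)=b^{-1}\psi(g)$ for $b\in B$. The functor $\ind$ is right adjoint to restriction and preserves injectives. For a $G$-module $V$, the tensor identity and Kempf's vanishing theorem give
\begin{equation}\label{kempf}
\ind(V\otimes F_\nu)\cong V\otimes\ind F_\nu,\qquad R^i\!\ind(V\otimes F_\nu)=0\quad(i>0,\ \nu\ge0).
\end{equation}
In particular $V\cong\ind V$, a vector $v$ going to the function $g\mapsto g^{-1}v$.

The blocks of $G$ are indexed by pairs $(k,a)$ with $k\ge0$ and $1\le a<p$. The highest weights $\lambda_0<\lambda_1<\cdots$ in a block are given by
\begin{equation}\label{block}
\lambda_m+1=p^k(mp+a^{(m)}).
\end{equation}
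A block of a Schur algebra $S(2,d)$ with $K$ simple modules corresponds to the modules with composition factors among $L(\lambda_0),\dots,L(\lambda_{K-1})$, for some $(k,a)$ \cite{Do}. Every initial segment occurs in this way. Extension groups over the Schur algebra agree with those over $G$, so its $A_\infty$ Yoneda algebra is the corresponding corner of $\bfy$.

\section{Reduction to one variable.}\label{reduction}

\subsection{The dg algebra $\bfd$.} For $1\le a\le p$, let $\tilde I_a$ be the free $F[u]$-module on $v_0,v_1,\dots$, where $v_m$ has degree $m$ and weight $t_m(a)+2p-2$. Define
$$\partial v_m=u^{a^{(m)}}v_{m+1},\qquad \chi v_m=v_{m+2}.$$
Then $\partial$ preserves weights, and $\partial^2=u^p\chi$. The quotient $I_a=\tilde I_a/u^p\tilde I_a$ is an injective resolution of the $R$-module $M_a\cong Ru^{p-a}v_0$. Put
$$\bfd=\bigoplus_{a,b}\Hom_{F[u,\chi]}(\tilde I_a,\tilde I_b),\qquad d\phi=\partial\phi-(-1)^{|\phi|}\phi\partial .$$
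Its elements commute with $\partial^2$, so $\bfd$ is a dg algebra. It acts on $\bigoplus I_a$. The next statement will be proved by direct calculation in Section \ref{homology}.

\begin{prop}\label{local}
Restriction defines a quasi-isomorphism $\bfd\to\bigoplus_{a,b}\Hom_R(M_a,I_b)$.
\end{prop}

Let $\bfD_r=\bfd^{\otimes r}$, with factors numbered $0,\dots,r-1$ from left to right, and with weights in the $i$th factor multiplied by $p^i$. Tensoring with the identity of $\tilde I_1$ embeds $\bfD_r$ in $\bfD_{r+1}$. Let $\bfD$ be the union.

\subsection{Three dg models.}

\begin{prop}\label{dgmodels}
There are quasi-isomorphisms of dg algebras
$$\bfD\wt{0}\to\cE(G),\qquad \bigoplus_{j\ge0}F[X,Y]_j\otimes\bfD_r\wt{jp^r}\to\cE(G_r)$$
for suitable choices of resolutions. The part of $\bfD_r$ of weight divisible by $p^r-1$ is quasi-isomorphic to the derived endomorphism algebra of $\bigoplus_{\lambda<p^r}L(\lambda)$ over $B(p^r)$.
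\end{prop}

\begin{proof}
For $\lambda=\sum_{i<r}(a_i-1)p^i$, let $I^r_\lambda=I_{a_0}\otimes\dots\otimes I_{a_{r-1}}$. We make this a complex of $B$-modules as in \eqref{external}, with $u_i$ acting as zero for $i\ge r$. It is a resolution of $L(\lambda)$, and $\bfD_r$ acts on $\bigoplus_\lambda I^r_\lambda$ by $U$-homomorphisms. By Proposition \ref{local} and the K\"unneth formula, restriction is a weight preserving quasi-isomorphism
\begin{equation}\label{kunneth}
\bfD_r\longrightarrow\bigoplus_{\lambda,\mu<p^r}\Hom_U(L(\lambda),I^r_\mu).
\end{equation}

\emph{The group $G$.} Let $I_\lambda^\infty$ be the union of the $I^r_\lambda$ along the maps $x\mapsto x\otimes u^{p-1}v_0$. Each of its terms is a direct sum of weight shifts of $F[U]$, the graded dual of $\Dist(U)$. So $I^\infty_\lambda$ is an injective resolution of $L(\lambda)$ over $B$. By \eqref{kempf}, $Q_\lambda=\ind I^\infty_\lambda$ is an injective resolution over $G$. The algebra $\bfD\wt0$ acts on $\bigoplus I^\infty_\lambda$ by $B$-homomorphisms, and induction gives a map $\bfD\wt0\to\cE(G)$ of dg algebras. Compose it with the quasi-isomorphisms
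$$\Hom_G(Q_\lambda,Q_\mu)\to\Hom_G(L(\lambda),Q_\mu)=\Hom_B(L(\lambda),I^\infty_\mu).$$
The result is the direct limit of the weight zero parts of \eqref{kunneth}, and hence a quasi-isomorphism.

\emph{The group scheme $G_r$.} Each term of $I^r_\lambda$ is a direct sum of modules $L(p^r-1)\otimes F_\nu$ with
$$\nu=\sum_{i<r}(t_{m_i}(a_i)+p-1)p^i\ge0 .$$
By \eqref{kempf}, $Q_\lambda=\ind I^r_\lambda$ is a resolution of $L(\lambda)$ by sums of modules $L(p^r-1)\otimes\ind F_\nu$. These are injective over $G_r$.

The invariants of $U$ in $F[G]$ under right translation form the polynomial ring on the two entries of the second column, which have weight $-1$. Let $X,Y$ be their $p^r$th powers, so that $F[G/G_r]^U=F[X,Y]$. For $P\in F[X,Y]_j$ and $\phi\in\bfD_r\wt{jp^r}$, and for $\psi\in Q_\lambda$, put
$$\big((P\otimes\phi)\psi\big)(g)=P(g)\,\phi(\psi(g)).$$
Both $P$ and $\phi$ are $U$-invariant, and their weights cancel, so this function again lies in an induced module. The operator commutes with $G_r$, because $P$ is invariant under $G_r$. We have thus defined the second map of dg algebras.

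The tensor identity identifies $\Hom_F(L(\lambda),Q_\mu)$ with $\ind\Hom_F(L(\lambda),I^r_\mu)$, a function $\Phi$ corresponding to the map $v\mapsto(g\mapsto\Phi(g)(g^{-1}v))$. Taking invariants under the normal subgroup $G_r$ gives
$$\Hom_{G_r}(L(\lambda),Q_\mu)\cong\big(F[G/G_r]\otimes\Hom_{U_r}(L(\lambda),I^r_\mu)\big)^B ,$$
where we have used that $U_r=U\cap G_r$ acts trivially on $F[G/G_r]$. The $u_i$ with $i\ge r$ kill both $L(\lambda)$ and $I_\mu^r$, so every $U_r$-homomorphism between them is a $U$-homomorphism. The right hand side is therefore
$$\bigoplus_{j\ge0}F[X,Y]_j\otimes\Hom_U(L(\lambda),I^r_\mu)\wt{jp^r}.$$
Under this identification, the restriction of the operator $P\otimes\phi$ to $L(\lambda)$ is $P\otimes\phi|_{L(\lambda)}$. Now \eqref{kunneth} shows that our map is a quasi-isomorphism.

\emph{The group $B(p^r)$.} The group $U(p^r)$ acts on $I_\lambda^r$ through the homomorphism
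$$FU(p^r)\to\Dist(U)/(u_r,u_{r+1},\dots)=R^{\otimes r},\qquad t\mapsto\sum_{n<p^r}t^n\omega_n .$$
Its matrix is a Vandermonde matrix, so it is an isomorphism. Since $T(p^r)$ has order prime to $p$, it follows that $I^r_\lambda$ is an injective resolution over $B(p^r)$. The invariants of $T(p^r)$ in a $T$-module are the sum of the spaces of weight divisible by $p^r-1$. Taking these in \eqref{kunneth} proves the last assertion.
\end{proof}

\section{The homology of $\bfd$.}\label{homology}

\subsection{A basis and a contraction.} An element of $\bfd$ with source $a$, target $b$ and weight $w$ is determined by the symbol $\beta=(a,b,w)$ together with its specialisation $x$ at $u=1$. We denote it by $[\beta]x$. Thus $[\beta']x'\cdot[\beta]x=[\beta'\circ\beta]x'x$.

To name the specialisations, let $m$ range over all integers for the moment. Put $zv_m=(-1)^mv_{m+1}$, and let $\eps_0$ and $\eps_1$ be the projections onto the spans of the $v_m$ with $m$ even and odd respectively. Then
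$$\eps_0+\eps_1=1,\qquad z\eps_\sigma=\eps_{1-\sigma}z,$$
and $\partial$ specialises to $z(\eps_0-\eps_1)$.

\begin{lem}\label{basis}
The elements $[\beta]z^n\eps_\sigma$, with $\sigma\in\{0,1\}$ and $n\ge N_\sigma(\beta)$, form a basis of $\bfd$, and
$$d\big([\beta]z^n\eps_\sigma\big)=(-1)^{n+\sigma}[\beta]z^{n+1}.$$
\end{lem}

\begin{proof}
The module $\tilde I_a$ is free over $F[u,\chi]$ on $v_0,v_1$. So $\bfd$ has a basis of maps which send $v_\sigma$ to $\pm u^kv_{\sigma+n}$ and kill $v_{1-\sigma}$, where $\sigma+n\ge0$ and $k\ge0$. Such a map has weight $w$ when
$$2k=t_{\sigma+n}(b)-t_\sigma(a)-w .$$
As $t_0(a)=1-a$ and $t_1(a)=1+a$, the two inequalities amount to $n\ge N_\sigma(\beta)$. The graded commutators of $z(\eps_0-\eps_1)$ with $z$, $\eps_0$ and $\eps_1$ are $0$, $z$ and $-z$. This gives the differential.
\end{proof}

Fix $\beta$, and abbreviate $\rho=\rho(\beta)$ and $N=N(\beta)=N_\rho(\beta)$. By Lemma \ref{basis}, the part of $\bfd$ belonging to $\beta$ is the direct sum of the acyclic complexes
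$$F\,[\beta]z^n\eps_\rho\longrightarrow F\,[\beta]z^{n+1}\qquad(n\ge N)$$
and, if $\beta$ is balanced, of the line spanned by the cocycle $[\beta]z^N$. So the balanced symbols index a basis of $\bbH\bfd$. The product of two of them is their composite if this is balanced and the values of $N$ add, and is zero otherwise.

Put $\iota(\beta)=[\beta]z^N$ for $\beta$ balanced. Let $\pi$ and $\eta$ kill all $[\beta]z^n\eps_\rho$, and on the remaining basis elements put
\begin{equation}\label{pieta}
\begin{aligned}
\pi\big([\beta]z^n\eps_{1-\rho}\big)&=\begin{cases}\beta&\text{if $\beta$ is balanced and $n=N$,}\\0&\text{otherwise,}\end{cases}\\
\eta\big([\beta]z^{n+1}\eps_{1-\rho}\big)&=\begin{cases}(-1)^{n+\rho}[\beta]z^n\eps_\rho&\text{if $n\ge N$,}\\0&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}
Then $\eta$ inverts the differential on each acyclic summand, and $\pi$ projects onto the remaining line. Hence $(\iota,\pi,\eta)$ satisfies \eqref{contraction}.

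\begin{proof}[Proof of Proposition \ref{local}]
A basis of $\Hom_R(M_a,I_b)$ in degree $m$ is given by the maps $u^{p-a}v_0\mapsto u^{p-a+k}v_m$ with $0\le k<a$. One of these has weight $w\equiv a+b$ exactly when $w-a<t_m(b)<w+a$, that is, when $N_0(\beta)\le m\le N_1(\beta)$. It is then the restriction of $\pm[\beta]z^m\eps_0$, while every $[\beta]z^m\eps_1$ restricts to zero.

If $N_1<N_0$, the part of the target belonging to $\beta$ is zero. If $N_1=N_0+1$, it has dimension two and a nonzero differential, by Lemma \ref{basis}. In these cases source and target are both acyclic. If $N_1=N_0$, the target is spanned by the restriction of $\iota(\beta)$.
\end{proof}

\subsection{Balanced symbols.} The \emph{type} of a balanced symbol $\beta=(a,b,w)$ is the pair $(n,\ell)$ with $n=N(\beta)$ and $\ell=pn-w$.

\begin{lem}\label{balanced}
Let $\beta=(a,b,w)$ be a symbol, let $n\ge0$, and put $c=b^{(n)}$ and $\ell=pn-w$.
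\begin{enumerate}[(i)]
\item The symbol $\beta$ is balanced of type $(n,\ell)$ if and only if
$$|a-c|\le\ell\le a+c-2,\qquad\text{and also }\ \ell\le2p-a-c-2\ \text{ if }n>0 .$$
In that case $0\le\ell\le2p-2$, and if $n>0$ then $\ell\le p-2$ and $a,b,c<p$.
\item If so, and if $0\le n'\le n$ and $0\le\ell'\le\ell$, then $\beta=\beta''\beta'$ in $\bbH\bfd$ for balanced symbols $\beta'$ and $\beta''$ of types $(n',\ell')$ and $(n-n',\ell-\ell')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The condition is that $m=n$ be the only index with $|t_m(b)-w|<a$. For $m=n-1,n,n+1$, the values of $t_m(b)-w$ are
$$\ell+1+c-2p,\qquad\ell+1-c,\qquad\ell+1+c,$$
the first being present only for $n>0$. Since $\ell\equiv a+c\pmod2$, the inequalities follow. The last assertions are immediate from them.

(ii) Walk from $a$ to $c$ by going down $(\ell+a-c)/2$ steps and then up $(\ell-a+c)/2$ steps. By (i) the walk stays between $1$ and $p$, and avoids $p$ if $n>0$. Its steps are symbols $(x,x\pm1,-1)$ of type $(0,1)$. Insert $n$ symbols $(x,p-x,p)$ of type $(1,0)$ at any chosen places, reflecting the rest of the walk each time. The product of the corresponding cocycles is $[\beta]z^n=\iota(\beta)$. This is nonzero in homology, so every partial product is nonzero as well. Choosing the places suitably gives the required factorisation.
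\end{proof}

\section{Computing the higher products.}\label{computing}

\begin{proof}[Proof of Theorem \ref{main}]
The K\"unneth formula identifies $\bbH\bfD$ with $\bfA$, and $\bbH\bfD_r$ with $\bfA_r$. Extend $\iota$ and $\pi$ to $\bfD$ factor by factor, and put
$$H=\sum_{c\ge0}H_c,\qquad H_c=(\iota\pi)^{\otimes c}\otimes\eta\otimes1\otimes1\otimes\cdots .$$
The sum is finite on each element, since $\eta$ kills identities. The conditions \eqref{contraction} pass to the tensor product, the sum for $dH+Hd$ being telescopic. So Lemma \ref{htt} provides a strictly unital minimal model on $\bfA$. We show that its operations are \eqref{formula}.

Unwinding the recursion expresses $m_n(\gamma^1,\dots,\gamma^n)$ as a sum over coloured trees. One applies $\iota$ at the leaves, $m_2^{\bfD}$ at the vertices, $-H_{c(e)}$ at each inner edge $e$, and $\pi$ at the root. Every step sends pure tensors to pure tensors. The $i$th factor of the element leaving an edge $e$ has symbol $\gamma_i^e$ and degree $n_i(e)$. Up to Koszul signs we may therefore evaluate one position $i$ at a time.

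In position $i$, an edge applies the identity, $\eta$ or $\iota\pi$ according as its colour is less than, equal to or greater than $i$; the root applies $\pi$. Cut the tree at all edges of colour at least $i$. Consider the piece whose bottom edge is $\hat e$, and suppose that nothing above this piece has given zero. Omit signs and symbols. By \eqref{pieta}, an edge $e$ at the top of the piece supplies $z^{n_i(e)}\eps_{\rho(\gamma^e_i)}$ if it has colour $i$, and $z^{n_i(e)}$ otherwise. The product of these elements arrives at $\hat e$.

The maps $\pi$ and $\eta$ see only the component of this product obtained by multiplying it on the right by $\eps_{1-\rho(\gamma_i^{\hat e})}$. Move all the idempotents to the right, using $\eps_\sigma z=z\eps_{1-\sigma}$. The one supplied by $e$ passes a power of $z$ with exponent $\sum_{e'}n_i(e')$, in the notation of (A3). So the component has coefficient $1$ if (A3) holds for all top edges of colour $i$, and coefficient $0$ otherwise. In the first case, \eqref{pieta} shows that the result at $\hat e$ is nonzero exactly when (A1) holds there in position $i$, if $c(\hat e)>i$, or when (A2) holds there, if $c(\hat e)=i$. Thus a tree contributes $\pm\gamma^1\circ\dots\circ\gamma^n$ if it is admissible, and zero otherwise.

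It remains to collect signs. At a vertex $v$, the definition of $m_2^{\bfD}$ contributes the exponent $\sum_in_i(v')$, and the Koszul rule contributes $\sum_{i>k}n_i(v')n_k(v'')$. At an inner edge $e$ of colour $c$, we get $1$ from the sign of $-H_c$, then $\sum_{i<c}n_i(e)$ from moving $\eta$ into place, and finally $n_c(e)+\rho(\gamma_c^e)$ from \eqref{pieta}. The total is $s(\tau)$. This proves \eqref{formula}.

The contraction preserves weights, restricts to $\bfD_r$, and extends linearly over $F[X,Y]$. So (i) and (ii) follow from Proposition \ref{dgmodels}.

For (iii), let $\bfA'$ be the part of $\bfA_r$ of weight divisible by $p^r-1$. By Proposition \ref{dgmodels} it is a minimal model for the extensions between the $L(\lambda)$ over $B(p^r)$. Choose a strictly unital minimal model on $\bfY(G(p^r))$. Restriction of injective resolutions gives a map of dg algebras, and hence an $A_\infty$-morphism $f:\bfY(G(p^r))\to\bfA'$. Distinct conjugates of the Sylow subgroup $U(p^r)$ meet trivially, and its normaliser is $B(p^r)$. By the stable elements theorem \cite[XII.10]{CE}, $f_1$ is therefore bijective in positive degrees.

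The maps $m_n$ and $f_n$ send arguments of positive degree to elements of positive degree. Hence $f$ restricts to an $A_\infty$-isomorphism between the positive parts. The degree zero part of $\bfY(G(p^r))$ is spanned by the identities of the simple modules, so this algebra is recovered from its positive part by adjoining strict units. This proves (iii).
\end{proof}

\section{The structure of $\bfy$.}\label{structure}

\subsection{Monomials of weight zero.} Let $\gamma$ be a monomial of weight zero, and let $(n_i,\ell_i)$ be the type of $\gamma_i$. With $j_i$ as in \eqref{carries}, put $h_i=j_{i+1}-n_i$. From $pj_{i+1}=j_i+w_i$ we obtain
\begin{equation}\label{recursion}
j_0=0,\qquad j_i=\ell_i+ph_i,\qquad j_{i+1}=n_i+h_i,
\end{equation}
and therefore
\begin{equation}\label{degree}
|\gamma|=|\gamma|_j-\sum_ih_i=\sum_i\big(\ell_i+(p-1)h_i\big).
\end{equation}

\begin{lem}\label{positive}
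All $j_i$ and $h_i$ are nonnegative. If $\gamma$ is not an identity word, and $s$ is the last position in which it has a nonidentity symbol, then $n_s=h_s=0$ and $1\le\ell_s\le a_s+b_s-2$.
\end{lem}

\begin{proof}
Lemma \ref{balanced} gives $w_k\ge-(2p-2)$, so $j_i>-2$ by \eqref{carries}. Suppose $j_i=-1$. Then $\ell_i\equiv-1\pmod p$, so $\ell_i=p-1$. This forces $n_i=0$ and $h_i=-1$, whence $j_{i+1}=-1$. Repeating the argument contradicts the vanishing of $j_i$ for large $i$. So $j_i\ge0$.

If $n_i=0$ then $h_i=j_{i+1}\ge0$. If $n_i>0$ then $ph_i=j_i-\ell_i>-p$, so again $h_i\geq0$. Finally $j_{s+1}=0$ gives $n_s=h_s=0$, and a symbol of type $(0,0)$ is an identity.
\end{proof}

We record three consequences. First, there are only finitely many monomials of weight zero with given source and target: the lemma bounds $s$, and then \eqref{recursion} bounds every $j_i$. Secondly, only the identity words have degree zero or $j$-degree zero. Thirdly, by \eqref{degree}, degree one is the same as $j$-degree one, and monomials of degree two have $j$-degree at most three.

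We can also make the comparison with \cite{MT}, which is not needed below. Take the principal block. For $i\ge1$, the inequalities of Lemma \ref{balanced}(i) say that there is a nonzero path of length $\ell_i$ from $a_i$ to $b_i^{(n_i)}$, in their algebra $\Omega$ if $n_i=0$ and in $\Theta$ if $n_i>0$. This path, with $n_i$ and $h_i$, is a basis element of their algebra $\Lambda$. Position $0$ records their final entry $l=n_0$, and \eqref{recursion} is their condition of height zero. So the bases agree, and so do the products, up to signs and the convention for the order of composition. Their Koszul signs are formed from $j_i-h_i$ and ours from $j_{i+1}-h_i$. Modulo $2$, each $j_i$ is the difference between the values of one function at the target and at the source, so the discrepancy is removed by changing the signs of basis elements.

\subsection{Triple products.} We shall use the following observation several times. If the symbols in position $i$ of $\gamma^1,\dots,\gamma^n$ have nonzero product in $\bbH\bfd$, then the colour $i$ cannot occur in an admissible tree, and in its absence (A1) holds automatically in position $i$.

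For $1\le c<p$ consider the balanced symbols
$$\sfi_c=(c,p,c-p),\qquad\sfq_c=(p,p-c,-c),\qquad\theta_c=(p-c,c,p),$$
of degrees $0,0,1$. They come from the exact sequence $0\to M_c\to M_p\to M_{p-c}\to0$. Their threefold composites are identities. From the definitions,
\begin{equation}\label{table}
\begin{array}{c|ccc}
&\sfq_c\circ\sfi_c&\theta_c\circ\sfq_c&\sfi_c\circ\theta_c\\ \hline
(N_0,N_1)&(0,-1)&(0,1)&(1,0)\\
\rho&1&0&1
\end{array}
\end{equation}

\begin{lem}\label{triangle}
Let $\gamma^1,\gamma^2,\gamma^3$ be composable monomials. Suppose that in one position their symbols are a cyclic rotation of $(\sfi_c,\theta_c,\sfq_c)$, and that in every other position their symbols have nonzero product. Then neither $\gamma^1\circ\gamma^2$ nor $\gamma^2\circ\gamma^3$ is a monomial, and
$$m_3(\gamma^1,\gamma^2,\gamma^3)=\pm\gamma^1\circ\gamma^2\circ\gamma^3 .$$
\end{lem}

\begin{proof}
The first claim is read from \eqref{table}. The inner edge must be coloured by the distinguished position. Then (A1) holds, and (A2) holds for both trees by \eqref{table}. Condition (A3) selects exactly one tree for each rotation, namely $\sfi_c(\theta_c\sfq_c)$, $(\theta_c\sfq_c)\sfi_c$ and $(\sfq_c\sfi_c)\theta_c$.
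\end{proof}

\begin{lem}\label{generate}
Let $\gamma$ be a monomial of weight zero with $|\gamma|_j\ge2$. Then, up to sign, $\gamma$ is either a product of two monomials of weight zero and positive degree, or is $m_3(\gamma^1,\gamma^2,\gamma^3)$ for three such monomials as in Lemma \ref{triangle}.
\end{lem}

\begin{proof}
Let $\gamma_{<i}$ be the part of $\gamma$ in positions less than $i$. It has weight $j_ip^i$. We claim that for $0\le j'\le j_i$ it is, up to sign, a product of two monomials of which the right hand one has weight $j'p^i$ and has $\ell=0$ in every position. This is trivial for $i=0$. For $i>0$, write $j'=n'+h'$ with $0\le n'\le n_{i-1}$ and $0\le h'\le h_{i-1}$. By Lemma \ref{balanced}(ii) we can split off a symbol of type $(n',0)$ from $\gamma_{i-1}$. Since $ph'\le j_{i-1}$, by induction we can split off a monomial of weight $h'p^i$ from $\gamma_{<i-1}$. This proves the claim.

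Let $s$ be as in Lemma \ref{positive}. Then $j_s=\ell_s\ge1$, so $s\ge1$. Split off a symbol of type $(0,1)$ from $\gamma_s$, and a monomial of weight $p^s$ from $\gamma_{<s}$. This writes $\pm\gamma$ as a product of two monomials of weight zero, and we are done unless the left factor is an identity.

In that case $\ell_s=1$ and all other $\ell_i$ vanish, and $n_{s-1}+h_{s-1}=1$. If $h_{s-1}=0$, then \eqref{recursion} gives $j_i=0$ for all $i<s$, so $|\gamma|_j=1$, which is excluded. Hence $h_{s-1}=1$, so that $\gamma_{s-1}$ is an identity $(a,a,0)$ and $j_{s-1}=p$.

Choose $c$ and a rotation of $(\sfi_c,\theta_c,\sfq_c)$ which starts and ends at $a$, and put these three symbols in position $s-1$. By the claim, $\gamma_{<s-1}$ splits into factors of weights $cp^{s-1}$ and $(p-c)p^{s-1}$, in whichever order we require. Attach these factors to $\sfq_c$ and $\sfi_c$ respectively, attach $\gamma_s$ to $\theta_c$, and fill all other positions with identities. We obtain three monomials of weight zero with composite $\gamma$, and Lemma \ref{triangle} applies.
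\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(i)]
This follows from Lemma \ref{generate} by induction on the $j$-degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(ii)]
Let $\bfy'$ denote the second structure. We use the bar and cobar constructions relative to the idempotents; see \cite{Ke} and \cite[Chapter 2]{LV}. The dg coalgebra $\BBar\bfy$ is the tensor coalgebra on $\bfy^{>0}[1]$, and lies in nonnegative degrees. Its degree zero cocycles form a subcoalgebra $C$, which depends only on the maps $m_n:(\bfy^1)^{\otimes n}\to\bfy^2$. Elements of $\bfy^1$ have $j$-degree one, and $\bfy^2$ lies in $j$-degrees at most three. So these maps vanish for $n\ge4$, in both structures. Hence $C$ is also the coalgebra of degree zero cocycles in $\BBar\bfy'$.

The inclusion $C\to\BBar\bfy$ is a quasi-isomorphism. Indeed, $\bfy$ is the union of the $A_\infty$ Yoneda algebras of blocks of Schur algebras. If $S$ is the basic algebra of such a block, its $A_\infty$ Yoneda algebra is a minimal model of $\Cobar S^*$, and $\BBar\Cobar S^*$ is quasi-isomorphic to $S^*$, which lies in degree zero.

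It follows that $\Cobar C\to\Cobar\BBar\bfy$ is a quasi-isomorphism, because in each $j$-degree the filtration by the number of tensor factors is finite. From
$$\bfy\;\simeq\;\Cobar\BBar\bfy\;\xleftarrow{\ \sim\ }\;\Cobar C\;\longrightarrow\;\Cobar\BBar\bfy'\;\simeq\;\bfy'$$
we obtain a $j$-graded $A_\infty$-morphism $f:\bfy\to\bfy'$ for which $f_1$ is the identity in $j$-degrees $0$ and $1$.

Let $J\ge2$, and suppose that $f_1$ is bijective in $j$-degrees less than $J$. Being multiplicative, it has in its image every product of two elements of positive degree whose $j$-degrees sum to $J$. Let $\gamma^1,\gamma^2,\gamma^3$ be as in Lemma \ref{generate}, of total $j$-degree $J$, and put $x_k=f_1^{-1}(\gamma^k)$. By injectivity in lower degrees, $x_1x_2=x_2x_3=0$. So \eqref{morphism} reads
$$f_1m_3(x_1,x_2,x_3)=m_3(\gamma^1,\gamma^2,\gamma^3)+m_2\big(f_2(x_1,x_2),\gamma^3\big)+m_2\big(\gamma^1,f_2(x_2,x_3)\big).$$
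Thus $m_3(\gamma^1,\gamma^2,\gamma^3)$ is in the image too. By Lemma \ref{generate}, $f_1$ is surjective in $j$-degree $J$. It is then bijective there, since the space with given source and target is finite dimensional. By induction $f$ is an isomorphism.
\end{proof}

\subsection{Products of every arity.}

\begin{proof}[Proof of Theorem \ref{second}(iii)]
The case $n=2$ is clear, so let $n\ge3$. We define composable monomials $\gamma^1,\dots,\gamma^n$. For $1\le s\le n-2$ put $i=3s-2$, and prescribe three positions of the triple $\gamma^s,\gamma^{s+1},\gamma^{s+2}$ as follows:
$$\begin{array}{c|ccc|c}
&i-1&i&i+1&\text{degree}\\ \hline
\gamma^{s}&(p-1,\,p-1,\,p(p-1))&\sfi_1&(p,p,0)&p-1\\
\gamma^{s+1}&(p-1,\,p-1,\,0)&\theta_1&(p-1,p,-1)&1\\
\gamma^{s+2}&(1,\,p-1,\,p)&\sfq_1&(p-1,p-1,0)&1
\end{array}$$
The other $\gamma^k$ have in these positions the identities dictated by composability, and all later positions hold $(1,1,0)$. Each row has weight zero. So the $\gamma^k$ are nonzero extensions, and lie in one block. As all blocks are equivalent, it suffices to treat this block.

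We first evaluate $m_n(\gamma^1,\dots,\gamma^n)$. By (A1) at the root, each colour $i=3s-2$ occurs once, and no other colour occurs. Let $e$ have colour $i$. By (A2), at least two of the leaves $s,s+1,s+2$ lie above $e$, so $s+1$ does. The edges $e'$ in (A3) then have $n_i(e')=0$, and $\rho(\gamma_i^{\hat e})=1$ by (A1). So (A3) says that $\rho(\gamma_i^e)=0$. By \eqref{table}, this means that $s+1$ is the leftmost leaf above $e$.

Descending induction on $s$ now shows that the leaves above $e$ are $s+1,\dots,n$. This leaves one coloured tree. It satisfies (A2) and (A3). It also satisfies (A1): any other triple has either at most one leaf above $e$, or has all three leaves and the edge of its own colour above $e$. Hence
\begin{equation}\label{nonzero}
m_n(\gamma^1,\dots,\gamma^n)=\pm\gamma^1\circ\dots\circ\gamma^n\ne0 .
\end{equation}

Next let $I\subset\{1,\dots,n\}$ be an interval with $2\le|I|<n$. Let $\delta$ be any monomial of weight zero with the same source and target as the composite of the $\gamma^k$ for $k\in I$. We claim that
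\begin{equation}\label{gap}
|\delta|\ge\sum_{k\in I}|\gamma^k|-|I|+3 .
\end{equation}
Let $n_i,\ell_i,h_i,j_i$ now refer to $\delta$, and put $D_s=\ell_i+(p-1)h_i+\ell_{i+1}$ for $i=3s-2$. By \eqref{degree} and Lemma \ref{positive}, $|\delta|\ge\sum_sD_s$.

A balanced symbol $(a,b,w)$ with $a=p$ or $b=p$ has degree zero and $\ell\ge|a-b|$. This applies to $\delta_i$ whenever $I$ meets $\{s,s+1,s+2\}$, since the intersection cannot be $\{s+1\}$. If $s+1\in I$, it applies to $\delta_{i+1}$ as well, and gives $h_i=j_{i+1}\ge\ell_{i+1}\ge1$. We get the following lower bounds for $D_s$, shown above the contribution of the same three positions to $\sum_{k\in I}|\gamma^k|$:
$$\begin{array}{c|ccccc}
I\cap\{s,s+1,s+2\}&\{s\}&\{s+2\}&\{s,s+1\}&\{s+1,s+2\}&\text{all three}\\ \hline
\text{bound for }D_s&p-1&1&p+1&2p-1&p\\
\text{contribution}&p-1&1&p&2&p+1
\end{array}$$
The interval $I$ contains exactly $|I|-2$ whole triples. Being proper, it meets at least one triple in exactly two elements. Summing over $s$ gives \eqref{gap}.

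Finally, let $m'$ be any minimal model, and let $f$ be an isomorphism to it from ours. By \eqref{gap}, both $m_{|I|}$ and $f_{|I|}$ vanish on $(\gamma^k)_{k\in I}$ for degree reasons. So \eqref{morphism} reduces to
$$m'_n(f_1\gamma^1,\dots,f_1\gamma^n)=f_1m_n(\gamma^1,\dots,\gamma^n),$$
which is nonzero by \eqref{nonzero}.
\end{proof}

\subsection{Formality.}

\begin{proof}[Proof of Theorem \ref{second}(iv)]
Consider the first $K$ simple modules in the block \eqref{block}. The weight $\lambda_m$ has $a_i=p$ for $i<k$ and $a_k=a^{(m)}$, while $a_{k+1}-1,a_{k+2}-1,\dots$ are the digits of $m$.

Suppose $K\le p$, and let $\gamma$ be a monomial of weight zero between two of these modules. By Lemma \ref{positive} it has identities in all positions beyond $k+1$, and $h_i=0$ for $i\ge k+1$. For $i<k$ we have $n_i=0$, so \eqref{recursion} gives successively $j_0=\dots=j_k=0$. Hence $h_i=0$ for $i\le k$ too. By \eqref{degree}, degree and $j$-degree coincide. Since $m_n$ preserves the latter and lowers the former by $n-2$, it vanishes for $n\ge3$.

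Suppose $K>p$. Let $\gamma$ be the monomial from $\lambda_0$ to $\lambda_p$ with symbols
$$(a,a^{(p)},p^2),\qquad(1,1,0),\qquad(1,2,-1)$$
in positions $k,k+1,k+2$, and identities elsewhere. The construction in Lemma \ref{generate}, with the rotation $(\theta_1,\sfq_1,\sfi_1)$, writes $\gamma=\pm m_3(\gamma^1,\gamma^2,\gamma^3)$ along the path
$$\lambda_0\to\lambda_{p-1}\to\lambda_{p-2}\to\lambda_p .$$
This path stays among our $K$ modules. If their $A_\infty$ Yoneda algebra were formal, then \eqref{morphism} for $n=3$ would put $\gamma$ in $\gamma^1\bfy+\bfy\gamma^3$. A product of monomials is zero or a signed monomial, so one of the words $\gamma^2\circ\gamma^3$ and $\gamma^1\circ\gamma^2$ would be a monomial. This contradicts Lemma \ref{triangle}.

For $G_r$ with $r\ge2$, take $k=r-2$ in the last paragraph, and replace the symbol $(1,2,-1)$ in position $r$ by the coefficient $X$. By Theorem \ref{main}(ii), the same argument shows that $\cE(G_r)$ is not formal. For $G_1$, a balanced symbol of type $(n,\ell)$ and weight $jp\ge0$ has $\ell=p(n-j)$. By Lemma \ref{balanced}(i) this forces $\ell=0$ and $n=j$. So the degree is determined by the weight, and $m_n=0$ for $n\ge3$.
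\end{proof}

\end{document}
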